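\documentclass[doublecol]{epl2}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\adjg}{\mathop{\rm adj}\nolimits}
\newcommand{\rnk}{\mathop{\rm rank}\nolimits}
\newcommand{\trc}{\mathop{\rm tr}\nolimits}
\newcommand{\opE}{\mathcal{E}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}

\title{The exact vacua of the graviton Higgs mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{The exact vacua of the graviton Higgs mechanism}
\institute{}

\abstract{The graviton Higgs mechanism rests on the degenerate vacua of ghost-free massive gravity with one free parameter. These vacua have been known for special backgrounds, and their dynamics up to second order in perturbations. Here I remove both restrictions. Near each of its points, every smooth metric admits St\"uckelberg fields for which the mass term is exactly a cosmological constant. The theory therefore contains, locally, every solution of General Relativity with that constant and any matter. No other choice of the parameters does so. The vacua can be chosen inside an open set of configurations where every solution of the non-linear field equations is an Einstein solution, and where the action has an exact additional gauge symmetry. Near a flat Friedmann universe, all this holds on arbitrarily large compact regions. At these vacua, three of the four would-be Nambu-Goldstone fields are auxiliary and the fourth is pure gauge, so the graviton remains massless.}

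\begin{document}
\maketitle

\section{Introduction}

A graviton mass can accelerate the universe, but it brings additional polarizations which spoil the agreement of the linear theory with General Relativity (GR) \cite{vDVZ}. The recovery of GR is then left to the non-linear terms, usually through the Vainshtein mechanism \cite{Vainshtein}. The ghost-free theory of de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT,HR} offers a second route, because for some St\"uckelberg fields its mass term acts as a cosmological constant. When the two parameters of the potential obey $\beta=\alpha^2$, this happens for the Schwarzschild-de Sitter (S-dS) metric \cite{Berezhiani}, with an arbitrary St\"uckelberg function $T_0(r,t)$ \cite{KA}. Arraut used this degeneracy to formulate a Higgs mechanism for the graviton \cite{Arraut1,Arraut2}. Working at second order, he argued that the generators involving the St\"uckelberg fields are broken, and that the metric becomes massive by absorbing the corresponding Nambu-Goldstone bosons.

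To my knowledge, the most general dynamical result on these vacua is due to Kobayashi, Siino, Yamaguchi and Yoshida \cite{KSYY}. They showed that every spherically symmetric solution of GR occurs, and that its perturbations obey the Einstein equations at first and second order. They identified the free function of the linear perturbations \cite{KA} as a gauge freedom and suggested that a fully non-linear symmetry may exist. They left general backgrounds as an open problem. Particular non-spherical solutions are known from Kerr-Schild constructions \cite{rotating}. The algebraic conditions for the mass term to be a cosmological constant were classified in \cite{Kocic}, where the question of which metrics can satisfy them was also left open. Finite orders of perturbation theory are of limited use here, since backgrounds with missing modes are expected to be strongly coupled \cite{DGM,FR}.

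In this manuscript, I treat arbitrary metrics and use the exact equations. I prove that the theory with one free parameter contains GR locally, and that no other member of the dRGT family does. I then exhibit an open set of configurations with an exact gauge symmetry of the kind suggested in \cite{KSYY}. This gives a precise count of the Nambu-Goldstone fields. The degeneracy turns out to be much larger than the one used in \cite{Arraut2}, and on this open set it generates no mass. The only deep external input is the Nash-Gromov implicit function theorem \cite{Gromov}, which is stated where it is used.

\section{The vacuum as a rank condition on the two metrics}

The action is
\begin{equation}\label{action}
I=\frac{1}{2\kappa^2}\int d^4x\left(\sqrt{-g}\,R+V(g,\phi)\right)+I_{matter},
\end{equation}
with $V=m_g^2\sqrt{-g}\,U$ and $m_g\neq0$. In the parameters of \cite{KA},
\begin{equation}
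U=2\left[e_2+(\alpha-1)e_3+(\beta-\alpha+1)e_4\right],
\end{equation}
where the $e_k$ are the elementary symmetric polynomials of
\begin{equation}
Q=1-\sqrt{g^{-1}f},\qquad f_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b.
\end{equation}
All fields are smooth and the $\phi^a$ have independent gradients. The root is the principal one, whose eigenvalues have positive real part. Matter couples only to $g$, and $T_{\mu\nu}$ is conserved. The field equations are \cite{KA}
\begin{equation}\label{eom}
\begin{split}
&G_{\mu\nu}+m_g^2X_{\mu\nu}=\kappa^2T_{\mu\nu},\\
&X=-(Z_1+\alpha Z_2+\beta Z_3),
\end{split}
\end{equation}
where the matrices $Z_k(Q)=e_k-e_{k-1}Q+\dots+(-Q)^k$ are generated by the adjugate,
\begin{equation}\label{gen}
\adjg(1+tQ)=1+tZ_1+t^2Z_2+t^3Z_3.
\end{equation}
The equations for $\phi^a$ are the divergence of eq.~(\ref{eom}).

Except in the next section, I assume
\begin{equation}\label{locus}
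\beta=\alpha^2,\qquad \alpha(1+\alpha)>0.
\end{equation}
With $S=\alpha/(1+\alpha)>0$, define $\hat f=S^2f$ and
\begin{equation}
H=g-\hat f,\quad W=1-\sqrt{g^{-1}\hat f},\quad \Theta=\adjg W.
\end{equation}
Then $1+\alpha Q=(1+\alpha)W$. Expanding the determinants gives
\begin{equation}
\det(1+\alpha Q)+\alpha\det(1-Q)=(1+\alpha)\left(1+\tfrac12\alpha U\right),
\end{equation}
and therefore
\begin{equation}\label{V}
V=2\sqrt{-g}\left(M^2\det W-\Lambda\right)+\frac{2m_g^2}{1+\alpha}\sqrt{-f},
\end{equation}
with $\Lambda=m_g^2/\alpha$ and $M^2=(1+\alpha)^3\Lambda$. The last term is a total derivative. Determinant potentials of this form are familiar from the composite metric of \cite{dRHR}. By eq.~(\ref{gen}), the field equations become
\begin{equation}\label{eom2}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa^2T_{\mu\nu}+M^2\Theta_{\mu\nu},
\end{equation}
and they imply $\nabla_\mu\Theta^{\mu\nu}=0$.

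I call a configuration $(g,\phi)$ a \emph{vacuum} if $\Theta=0$, that is, if $\sqrt{-g}\det W$ is stationary with respect to the metric. This is the extremal condition of \cite{Arraut2}, imposed after the cosmological term has been grouped with the Einstein-Hilbert term, where the background curvature balances it. A vacuum solves eq.~(\ref{eom2}) exactly when $g$ solves the Einstein equations. The adjugate vanishes when the rank is at most two. Moreover
\begin{equation}\label{HW}
g^{-1}H=W(2-W),
\end{equation}
and $2-W$ is invertible. The vacuum condition is therefore
\begin{equation}\label{vac}
\rnk\left(g-S^2f\right)\le2.
\end{equation}
This is the algebraically decoupled case (D2) of \cite{Kocic}. It amounts to three differential equations for the four fields $\phi^a$.

I call a configuration \emph{split} if two eigenvalues of $W$ are strictly smaller in modulus than the other two. The smaller pair defines a real invariant plane $D$, which depends smoothly on $g$ and $f$. Since $W$ is symmetric with respect to $g$, the other pair defines the orthogonal complement $D^\perp$. Then $W=w\oplus n$ on $D\oplus D^\perp$, with $n$ invertible. A vacuum is split when $g^{-1}\hat f$ has two eigenvalues different from one, and in that case $D=\ker H$.

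For any split configuration, put $\sigma=(\det n)\adjg w$ on $D$ and $\Xi=n^{-1}/\det n$ on $D^\perp$, and extend both by zero. The adjugate of $w\oplus n$ is
\begin{equation}\label{Theta}
\Theta=\sigma+\langle\sigma,\sigma\rangle\,\Xi,
\end{equation}
where $\langle\sigma,\tau\rangle=\frac12(\trc\sigma\trc\tau-\trc\sigma\tau)$, so that $\langle\sigma,\sigma\rangle$ is the determinant of $\sigma$ on $D$. The vacuum condition now reads $\sigma=0$.

\section{Why is the family with one free parameter singled out?}

Suppose that the conditions (\ref{locus}) fail. A solution of eq.~(\ref{eom}) can solve the Einstein equations with the same source only if $X$ is a multiple of the identity. Then $Q$ satisfies a non-trivial polynomial equation of degree at most three. Hence it has an eigenvalue $\lambda$, possibly complex, for which $C=Q-\lambda$ has rank at most two. Using $Z_3(C)=\adjg C=0$ in eq.~(\ref{gen}), we find
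\begin{equation}
-X=(1+2\alpha\lambda+\beta\lambda^2)Z_1(C)+(\alpha+\beta\lambda)Z_2(C),
\end{equation}
up to a multiple of the identity. Both coefficients vanish only if $\lambda=-1/\alpha$ and $\beta=\alpha^2$. In that case $(1+\alpha)/\alpha$ is an eigenvalue of the principal root, and the conditions (\ref{locus}) hold. The minimal polynomial of $Q$ must therefore have degree at most two.

Write this as $(Q-\lambda_0)^2=z$, with $\lambda_0$ and $z$ real, and use the $\phi^a$ as coordinates. Then $Q$ is symmetric with respect to $\eta$. The case $z<0$ is impossible, since $Q-\lambda_0$ would make $\eta$ equivalent to $-\eta$. For $z=0$, the image of $Q-\lambda_0$ is totally null and has dimension at most one. For $z>0$, $Q$ is diagonalizable with at most two eigenvalues.

Two possibilities remain. In the first, $Q$ is a multiple of the identity plus a symmetric matrix of rank at most one, which gives five parameters. In the second, $Q$ has distinct double eigenvalues $\lambda_1,\lambda_2$ on two orthogonal planes, and the condition on $X$ reads
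\begin{equation}
1+\alpha(\lambda_1+\lambda_2)+\beta\lambda_1\lambda_2=0.
\end{equation}
The planes depend on four parameters, so there are again at most five. Thus $g_{\mu\nu}=g_{ab}\partial_\mu\phi^a\partial_\nu\phi^b$, where $g_{ab}$ takes values in a fixed semi-algebraic set of dimension at most five.

This set is a finite union of semi-algebraic submanifolds, and on some open subregion $g_{ab}$ stays in one of them. Let $N_j=\binom{j+4}{4}$ be the number of Taylor coefficients of one function up to order $j$. In that subregion, the $j$-jet of $g$ lies in a fixed semi-algebraic set of dimension at most $4N_{j+1}+5N_j$. The space of all $j$-jets has dimension $10N_j$, so the codimension exceeds four for large $j$. By Thom's transversality theorem \cite{GG}, the jets of a residual set of metrics avoid any finite union of submanifolds of codimension greater than four. This proves the following.

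\medskip\noindent
{\bf Result 1.} {\it If the conditions (\ref{locus}) fail, a generic smooth metric admits no St\"uckelberg fields with $X_{\mu\nu}\propto g_{\mu\nu}$ on any open set.}
\medskip

Every metric solves the Einstein equations for some conserved source. Hence only the family (\ref{locus}) can contain GR with arbitrary sources.

\section{The additional gauge symmetry of the action}

Consider a split configuration, which need not solve any equation. Let $S^2D$ denote the symmetric tensors $\tau=\tau^{AB}v_A\otimes v_B$, where $v_1,v_2$ is a frame of $D$. On these tensors define the linear operator
\begin{equation}\label{E}
\begin{split}
(\opE\tau)^\nu={}&\nabla_\mu\tau^{\mu\nu}+2\,\Xi^{\mu\nu}\langle\nabla_\mu\sigma,\tau\rangle\\
&+(\nabla_\mu\Xi^{\mu\nu})\langle\sigma,\tau\rangle.
\end{split}
\end{equation}
At a vacuum it is just the divergence. By eq.~(\ref{Theta}), we have identically
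\begin{equation}\label{id}
\nabla_\mu\Theta^{\mu\nu}=(\opE\sigma)^\nu.
\end{equation}
The non-linear St\"uckelberg equations are thus four homogeneous equations for the three components of $\sigma$. Overdetermined systems can often be inverted by differentiation alone, an idea which I take from Gromov (see sect.~2.3.8 of \cite{Gromov}). The following construction applies to any operator on $S^2D$ of the form
\begin{equation}\label{form}
(\opE\tau)^\nu=\partial_\mu\tau^{\mu\nu}+\mbox{terms algebraic in }\tau.
\end{equation}

The derivatives of $\tau^{AB}$ enter only through $(v_A\tau^{AB})v_B$, which lies in $D$. Hence $K\tau=\opE\tau \bmod D$ is an algebraic map from three dimensions to two. The first condition is:

\medskip\noindent
(R1) {\it The kernel of $K$ is a line, spanned by a tensor $\hat\tau$ with $\det\hat\tau^{AB}\neq0$.}
\medskip

\noindent
We can then define $\omega_A$ by $\opE\hat\tau=\hat\tau^{AB}\omega_Av_B$. For any function $\rho$,
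\begin{equation}\label{Y}
\opE(\rho\hat\tau)=\hat\tau^{AB}(Y_A\rho)\,v_B,\qquad Y_A=v_A+\omega_A.
\end{equation}
At each point, the first-order operators $v^\mu\partial_\mu+\omega$ form a space of dimension five. The second condition is:

\medskip\noindent
(R2) {\it $Y_1$, $Y_2$ and their iterated commutators span this space.}
\medskip

\noindent
A change of frame recombines the $Y_A$ and a rescaling of $\hat\tau$ conjugates them, so neither affects (R2). I call a split configuration \emph{regular} if the operator (\ref{E}) satisfies (R1) and (R2) at every point.

Under these conditions, $\tau$ can be recovered from $\opE\tau$. Write $\tau=\rho\hat\tau+\tilde\tau$, with $\tilde\tau$ in a fixed complement of $\hat\tau$. Since $K$ is invertible on the complement, $\tilde\tau$ is an algebraic function of $\opE\tau$. Equation (\ref{Y}) then gives $Y_1\rho$ and $Y_2\rho$ in terms of $\opE\tau-\opE\tilde\tau$. By (R2), the operator $1$ is locally a combination of five of the operators listed there, with smooth coefficients. Each of these is a sum of products ending in $Y_1$ or $Y_2$. Applying the combination to $\rho$ expresses $\rho$ through derivatives of $\opE\tau$. We obtain a linear differential operator $\opL$ with
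\begin{equation}\label{left}
\opL\,\opE=1.
\end{equation}
Near each point, we have only divided by finitely many non-zero determinants, built from finitely many derivatives of the coefficients. The same formulas hold for nearby coefficients and planes. Local left inverses $\opL_i$ can be joined as $\sum_i\chi_i\opL_i$ by a partition of unity, which is finite on a compact region.

\medskip\noindent
{\bf Result 2.} {\it If an operator (\ref{form}) obeys (R1) and (R2) on a compact region, then so do all operators which are $C^d$-close to it, for some finite $d$. They have left inverses of order at most $d$, whose coefficients are smooth functions of finitely many derivatives of the data. In particular, regularity is an open condition on $(g,\phi)$.}
\medskip

Combining eqs.~(\ref{id}) and (\ref{left}), every regular configuration satisfies
\begin{equation}\label{rigid}
\sigma=\opL\left(\nabla_\mu\Theta^{\mu\nu}\right).
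\end{equation}

The left inverse also produces a symmetry. Vary the St\"uckelberg fields at fixed metric and matter,
\begin{equation}\label{xi}
\delta\phi^a=\xi^\mu\partial_\mu\phi^a,\qquad \delta g_{\mu\nu}=0,
\end{equation}
with $\xi$ of compact support. By general covariance, $\int V$ changes as it would under $\delta g=-\pounds_\xi g$ at fixed $\phi^a$. Then
\begin{equation}
\begin{split}
\delta I&=\frac{M^2}{\kappa^2}\int d^4x\sqrt{-g}\;\xi_\nu\nabla_\mu\Theta^{\mu\nu}\\
&=\frac{M^2}{\kappa^2}\int d^4x\sqrt{-g}\;\sigma^{AB}(\opE^\dagger\xi)_{AB},
\end{split}
\end{equation}
where the dagger denotes the formal adjoint. Since $\opE^\dagger\opL^\dagger=1$, the solutions of $\opE^\dagger\xi=0$ are exactly the fields
\begin{equation}\label{gauge}
\xi=\left(1-\opL^\dagger\opE^\dagger\right)\zeta,
\end{equation}
with $\zeta$ an arbitrary vector field. Equations (\ref{xi}) and (\ref{gauge}) define a local infinitesimal symmetry of the full action, valid off shell.

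To measure its size, let $\nu_j$ be the dimension of the space of $j$-jets of the fields (\ref{gauge}) at a point. Every $\zeta$ is the sum of such a field and of $\opL^\dagger$ applied to three functions. Also, $\opE^\dagger$ maps $j$-jets onto $(j-1)$-jets, because it has a right inverse. These two facts give
\begin{equation}\label{count}
4N_j-3N_{j+d}\le\nu_j\le4N_j-3N_{j-1}.
\end{equation}
Hence $\nu_j/N_j\to1$, and in this sense the symmetry contains one arbitrary function of four variables. The count holds on shell as well, so the symmetry is not a trivial one. It is not a diffeomorphism either, since those which fix $g$ form a finite-dimensional family.

\section{Regular vacua with a preferred time direction}

We must now show that regular vacua exist. I use coordinates $(u,x^i)=(u,x,y,z)$ and metrics which depend only on $u$,
\begin{equation}\label{ansatz}
\begin{split}
g&=F\,du^2+2P_i\,dx^idu+\textstyle\sum_i g_i\,(dx^i)^2,\\
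\hat f&=F\,du^2+2P_i\,dx^idu+\gamma_{ij}\,dx^idx^j.
\end{split}
\end{equation}
Given the functions $g_i(u)$, define
\begin{equation}
k=\left(\frac1{g_1},\frac1{g_2-1},\frac1{g_3-2}\right),\quad s=k^1+k^2+k^3,
\end{equation}
and assume $s>0$ and $s'\neq0$, where a prime is $d/du$. With a constant $L>0$, choose
\begin{equation}\label{choice}
\begin{split}
&\gamma_{ij}dx^idx^j=dy^2+2dz^2+s^{-1}(dx+dy+dz)^2,\\
&F=\gamma^{ij}P_iP_j-\mT'^2,\qquad \mT=Ls^{-1/2},
\end{split}
\end{equation}
where $\gamma^{ij}$ is the inverse of $\gamma_{ij}$. In the coordinates defined by $d\bar x^i=dx^i+\gamma^{ij}P_j\,du$,
\begin{equation}
\hat f=-d\mT^2+\frac{\mT^2}{L^2}(d\bar x+d\bar y+d\bar z)^2+d\bar y^2+2d\bar z^2.
\end{equation}
This is flat, being the product of a Milne plane and a Euclidean plane. It therefore defines St\"uckelberg fields, with $\mT$ as preferred time. The only components of $H$ are
\begin{equation}\label{Hij}
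H_{ij}=\delta_{ij}/k^i-1/s\qquad\mbox{(no sum)}.
\end{equation}
This matrix annihilates $k$, and it differs from an invertible matrix by one of rank one. Thus $H$ has rank two for every $P(u)$, and its kernel is spanned by $v_1=k^i\partial_i$ and $v_2=\partial_u$.

Let $\ell_i=g_ik^i$ (no sum), and denote by $[\cdot,\cdot,\cdot]$ the determinant of three covectors. I will use two families $P(u,\theta)$ of split vacua, analytic in $u$ and $\theta$, where $\theta(u)$ is a free function. In both, $k^1,k^2,k^3$ are linearly independent functions, $\ell\wedge\ell'$ is not identically zero, and
\begin{equation}\label{J}
J=[\ell,P,\partial_\theta P]\neq0.
\end{equation}

{\it A flat metric.} Take $g_i=(u^2,u^2,0)$ and $P=(0,\theta,1)$. Shifting $y$ and $z$ by functions of $u$ brings $g$ to the form $2\,du\,dz+u^2(dx^2+dy^2)$. This is Minkowski space, with null and Cartesian coordinates $u$, $z-u(x^2+y^2)/2$, $ux$ and $uy$. Here $\ell=(1,u^2/(u^2-1),0)$ and $J=-1$.

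At $u=\sqrt2$ and $\theta=0$, we have $k=(\frac12,1,-\frac12)$, $s=1$, $s'\neq0$ and $\gamma^{33}=\frac12$. Fix $L$ so that $\mT'^2=1$ there. Then $F=-\frac12$, and the spatial block of $g^{-1}$ is $\frac12\delta^{ij}$. The matrix (\ref{Hij}) has eigenvalues $0$ and $-1\pm\sqrt7$, so those of $g^{-1}\hat f$ are
\begin{equation}
1,\quad1,\quad\tfrac12(3+\sqrt7),\quad\tfrac12(3-\sqrt7).
\end{equation}
The principal root therefore exists near this point, and the vacuum is split.

{\it A flat Friedmann universe.} Take $g_i=\chi(u)$ for all $i$, where $\chi$ is the squared scale factor and $u$ is the cosmic time. Assume that $\chi$ is analytic with $\chi'>0$ on a compact interval, and normalize it so that $\chi>2$. Then $s>0$ and $s'<0$. The metric equals $-du^2+\chi|dx+P\,du/\chi|^2$, which is the Friedmann metric in shifted coordinates, if
\begin{equation}\label{ellipse}
\left(\gamma^{ij}-\delta^{ij}/\chi\right)P_iP_j=\mT'^2-1.
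\end{equation}
All $k^i$ are positive, so $H_{ij}\ge0$ by the Cauchy-Schwarz inequality. Hence $0<\gamma<\chi$ and $0<H<\chi$ on the Euclidean plane $k^\perp$. For large $L$, the solutions of eq.~(\ref{ellipse}) in this plane form an ellipse on which $|P|^2>\chi$. Let $\theta$ be the polar angle in an analytic frame of $k^\perp$. Then $J\neq0$, because $\ell=\chi k$ is normal to the plane.

The spatial block of $g^{-1}$ is $\chi^{-1}(1-PP^T/\chi)$. It preserves $k^\perp$, where it is invertible and bounded above by $\chi^{-1}$. On that plane $g^{-1}H$ is similar to $H^{1/2}g^{-1}H^{1/2}$, whose two eigenvalues are real, non-zero and smaller than one. Again the principal root exists and the vacuum is split.

It remains to choose $\theta(u)$. Write
\begin{equation}
\sqrt{-g}\,\tau=a\,v_1v_1+b\,(v_1v_2+v_2v_1)+c\,v_2v_2,
\end{equation}
with $a,b,c$ functions of $u$. Using $\sum_ig_i'(k^i)^2=-s'$, the covariant components of the divergence are
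\begin{equation}
\begin{split}
\sqrt{-g}\,(\opE\tau)_i={}&(b\ell_i+cP_i)',\\
\sqrt{-g}\,(\opE\tau)_u={}&b'\,k\cdot P+c'F\\
&+\tfrac12as'+b\,k'\cdot P+\tfrac12cF'.
\end{split}
\end{equation}
The covariant components of $v_1$ and $v_2$ are $(k\cdot P,\ell_i)$ and $(F,P_i)$. Hence $K\tau=0$ if and only if, for some $p$ and $q$,
\begin{equation}\label{ker}
\begin{split}
b\ell'+cP'&=p\,\ell+qP,\\
\tfrac12as'+b\,k'\cdot P+\tfrac12cF'&=p\,k\cdot P+qF.
\end{split}
\end{equation}
When $[\ell,P,P']\neq0$, the solutions form a line. It is spanned by
\begin{equation}
b=[\ell,P,P'],\qquad c=-[\ell,P,\ell'],
\end{equation}
with $p$, $q$ and $a$ then fixed by eq.~(\ref{ker}). Note that $c$ and $b-J\theta'$ depend only on $(u,\theta)$, while $p$, $q$ and $a$ are affine in $\theta'$. Therefore
\begin{equation}
ac-b^2=-J^2\theta'^2+O(\theta'),
\end{equation}
and (R1) holds once $\theta'$ is large enough.

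For this solution, $\sqrt{-g}\,\opE\hat\tau=(b'+p)v_1+(c'+q)v_2$, which gives
\begin{equation}\label{omega}
\omega_1=\frac{c(b'+p)-b(c'+q)}{ac-b^2}.
\end{equation}
Both $\omega_A$ depend only on $u$. Commuting $Y_1$ with $Y_2$ a number $j$ of times gives
\begin{equation}
({\rm ad}\,Y_2)^jY_1=\frac{d^jk^i}{du^j}\,\partial_i+\frac{d^j\omega_1}{du^j}.
\end{equation}
If $k^1,k^2,k^3,\omega_1$ are linearly independent analytic functions, these operators span four dimensions at every point. Together with $Y_2$, they then give (R2).

The function $c(u,\theta)$ is not identically zero. Otherwise $\ell'$ would lie both in the span of $\ell,P$ and in that of $\ell,\partial_\theta P$, and eq.~(\ref{J}) would make it parallel to $\ell$. By analyticity, there is a point $(u_0,\theta_0)$ where $c$ and the Wronskian of the $k^i$ are both non-zero. Take
\begin{equation}
\theta=\theta_0+\Omega(u-u_0)+\varepsilon(u-u_0)^5,
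\end{equation}
with $\Omega$ large and $\varepsilon$ small. In the flat example, (R1) then holds near $u_0$. In the Friedmann example it holds on the whole interval, since all coefficients are periodic in $\theta$.

In eq.~(\ref{omega}), $\theta''$ appears only through $b'$, with coefficient $cJ/(ac-b^2)$. Hence $\varepsilon$ shifts $\omega_1'''(u_0)$ by a non-zero multiple of $\varepsilon$, and leaves the lower derivatives at $u_0$ unchanged. The Wronskian of $k^1,k^2,k^3,\omega_1$ at $u_0$ is then non-zero for all but one value of $\varepsilon$, and (R2) follows.

\medskip\noindent
{\bf Result 3.} {\it The Minkowski metric has a regular vacuum on an open ball. A flat Friedmann metric with analytic scale factor and positive expansion rate has a regular vacuum on all of space, during any compact interval of time.}

\section{The vacua of an arbitrary metric}

To pass to metrics without symmetry, I use the following theorem (sect.~2.3.2 of \cite{Gromov}). Let $\mathcal D$ be a smooth non-linear differential operator with values in a vector bundle. Let $\mathcal A$ be the set of smooth fields whose jets of some fixed order lie in a given open set. Suppose that on $\mathcal A$ the linearization of $\mathcal D$ has a right inverse which is a linear differential operator of fixed order, with coefficients depending smoothly on those jets. Then $\mathcal D$ is an open map on $\mathcal A$ for the fine $C^\infty$ topologies.

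Start from a regular vacuum with plane field $D_0$, and work on a relatively compact neighbourhood of a compact region. The form $H$ is non-degenerate on $D_0^\perp$. For nearby fields, each $v\in D_0$ therefore has a unique lift $\iota v\in v+D_0^\perp$ with $H(\iota v,D_0^\perp)=0$. The Schur complement $\Sigma=\iota^*H$ satisfies $\rnk H=2+\rnk\Sigma$, so it vanishes exactly at the vacua. Since $\delta\iota$ takes values in $D_0^\perp$,
\begin{equation}\label{lin}
\delta\Sigma=\iota^*\left(\delta g-\pounds_\xi\hat f\right),
\end{equation}
where $\delta\phi^a=\xi^\mu\partial_\mu\phi^a$. Define an operator $\tilde\opE$ on $S^2(\iota D_0)$ by integration by parts,
\begin{equation}
\int\!\sqrt{-g}\,\tau^{\mu\nu}(\pounds_\xi\hat f)_{\mu\nu}=-2\int\!\sqrt{-g}\,\hat f(\xi,\tilde\opE\tau).
\end{equation}
It has the form (\ref{form}).

At the initial vacuum, $H(v,\cdot)=0$ for every vector field $v$ in $D_0$. By the Leibniz rule, $\pounds_\xi H$ vanishes on $D_0$, so that
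\begin{equation}\label{same}
(\pounds_\xi\hat f)|_{D_0}=(\pounds_\xi g)|_{D_0}=-2\,\opE^\dagger\xi.
\end{equation}
It follows that $\tilde\opE=\hat f^{-1}g\,\opE$ there. The matrix $\hat f^{-1}g$ is invertible and equals the identity on $D_0$. Thus $\tilde\opE$ has the same $\hat\tau$ and $Y_A$ as $\opE$.

By Result 2, $\tilde\opE$ has a differential left inverse for all fields with nearby jets. Taking adjoints, we can solve eq.~(\ref{lin}) for $\xi$ by a differential operator, for any prescribed $\delta g$ and $\delta\Sigma$. The theorem therefore applies to $\mathcal D(g,\phi)=(g,\Sigma)$, and we may choose $\mathcal A$ to contain only regular configurations. The image contains $(\tilde g,0)$ for every $\tilde g$ near $g$. Cutting off $\tilde g-g$ outside the compact region, we obtain the following.

\medskip\noindent
{\bf Result 4.} {\it If $g$ has a regular vacuum around a compact region, then so does every metric which is sufficiently $C^\infty$-close to $g$ on a fixed neighbourhood of that region.}
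\medskip

Now let $g$ be any smooth metric, with coordinates chosen so that $g_{\mu\nu}(0)=\eta_{\mu\nu}$. As $\epsilon\to0$, the metrics $g_{\mu\nu}(\epsilon y)\,dy^\mu dy^\nu$ converge to $\eta$ in $C^\infty$ on compact sets. By Results 3 and 4, they have regular vacua $\phi_\epsilon(y)$ on a ball when $\epsilon$ is small. A common constant rescaling of both metrics affects neither eq.~(\ref{vac}) nor regularity. Hence
\begin{equation}\label{rescale}
\phi^a(x)=\epsilon\,\phi^a_\epsilon(x/\epsilon)
\end{equation}
is a regular vacuum for $g$ near the origin.

In particular, every smooth Lorentzian metric in four dimensions is locally a flat metric plus a tensor of rank two. A related decomposition of analytic metrics is the flat deformation theorem \cite{LS}. It involves a variable conformal factor, and so it does not solve eq.~(\ref{vac}).

\section{The Higgs mechanism at the non-linear level}

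The previous sections combine into the main result.

\medskip\noindent
{\bf Theorem.} {\it Let $\beta=\alpha^2$, $\alpha(1+\alpha)>0$ and $\Lambda=m_g^2/\alpha$.}

{\it (i) Every smooth solution of $G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa^2T_{\mu\nu}$ is, near each point, the metric of a regular solution of dRGT massive gravity with the same source. No other values of $\alpha$ and $\beta$ allow all Einstein solutions with arbitrary conserved sources, for any $\Lambda$.}

{\it (ii) The existence statement holds on any prescribed compact region for all Einstein solutions which are sufficiently $C^\infty$-close, around that region, to a Friedmann metric of Result 3.}

{\it (iii) On a compact region, every regular vacuum has a $C^d$ neighbourhood, with $d$ finite, in which all solutions of the dRGT equations have $\Theta=0$ and solve the Einstein equations exactly. Throughout this neighbourhood, the action has the gauge symmetry (\ref{gauge}).}
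\medskip

Part (i) follows from eqs.~(\ref{eom2}) and (\ref{rescale}) together with Result 1. Part (ii) follows from Results 3 and 4. For part (iii), Result 2 shows that the neighbouring configurations are regular. Every solution obeys $\nabla_\mu\Theta^{\mu\nu}=0$, so eq.~(\ref{rigid}) gives $\sigma=0$, and eq.~(\ref{Theta}) gives $\Theta=0$.

We can now count the Nambu-Goldstone fields. At a split vacuum, eq.~(\ref{HW}) shows that the block of $\delta W$ on $D$ is $\frac12\delta H^A{}_B$. The determinant term of eq.~(\ref{V}) then begins with
\begin{equation}\label{mass}
V^{(2)}=\frac{M^2\det n}{4}\sqrt{-g}\left[(\delta H^A{}_A)^2-\delta H_{AB}\delta H^{AB}\right].
\end{equation}
This is a Fierz-Pauli term confined to the plane $D$, and its mass matrix has rank three. At a regular vacuum, each St\"uckelberg fluctuation is uniquely the sum of a gauge transformation (\ref{gauge}) and a field $\opL^\dagger\psi$. Here $\psi_{AB}=(\opE^\dagger\xi)_{AB}$ are three arbitrary functions. By eq.~(\ref{same}), with $h=\delta g$,
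\begin{equation}
\delta H_{AB}=h_{AB}+2\psi_{AB}.
\end{equation}
The three fields $\psi_{AB}$ thus appear in the quadratic action without derivatives. Their equations set $\delta H_{AB}=0$, which removes the mass term. The remaining fluctuation is pure gauge. None of the four becomes a polarization of the graviton, and part (iii) shows that no interaction changes this within the neighbourhood.

Finally, consider the vacua used in \cite{Arraut2},
\begin{equation}
ds^2=-\Delta\,dT_0(r,t)^2+\frac{S^2}{\Delta}dr^2+S^2r^2d\Omega^2,
\end{equation}
with $\Delta$ the S-dS function and $f=-dt^2+dr^2+r^2d\Omega^2$. They solve eq.~(\ref{vac}) because $H$ has no angular components. Take $\partial_tT_0>0$. On the $(t,r)$ plane, the root $\Gamma=\sqrt{g^{-1}\hat f}$ has determinant $S/\partial_tT_0$, and $(\trc\Gamma)^2=\trc\Gamma^2+2\det\Gamma$. Then $\det n=\det(1-\Gamma)$ is given exactly by
\begin{equation}
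\begin{split}
\partial_tT_0\det n={}&\partial_tT_0+S\\
&-\sqrt{\frac{(\Delta\,\partial_tT_0+S)^2}{\Delta}-\Delta(\partial_rT_0)^2}.
\end{split}
\end{equation}
The coefficient of the mass term does depend on $T_0$, as found in \cite{KA,Arraut2}. Where $\det n\neq0$, the vacuum is split and $D$ is tangent to the spheres. It is not regular, because $K\tau$ is proportional to $(\trc\tau)\nabla r$ and $K$ has rank one.

A weaker statement still holds for these vacua. Take a smooth one-parameter family of solutions through one of them, on a region made of complete spheres. Suppose that $\tau$ is the first non-zero Taylor coefficient of $\sigma$ in the parameter. By eq.~(\ref{Theta}) it is also the first one of $\Theta$, so it is tangent to the spheres and divergence-free. The normal components of the divergence make it traceless. A transverse traceless tensor on the two-sphere vanishes, which is a contradiction. This last step is the argument of Appendix B of \cite{KSYY}, applied there at first and second order. Equation (\ref{Theta}) extends it to all orders. The dependence on $T_0$ therefore produces no deviation from the Einstein equations at any order of perturbation theory.

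\section{Conclusions}

The St\"uckelberg function $T_0(r,t)$ describes the spherically symmetric part of a much larger set of vacua, defined by $\rnk(g-S^2f)\le2$. Every smooth metric occurs locally in this set, and this property singles out the family with one free parameter among all dRGT theories. Around the regular vacua, the classical theory is GR with a cosmological constant, accompanied by St\"uckelberg fields with an additional gauge symmetry. At these vacua the degeneracy leaves the graviton massless, in contrast with the mechanism proposed in \cite{Arraut2}. This is compatible with the five polarizations of the generic Hamiltonian analysis \cite{HR}. Solutions with $\Theta\neq0$, including the usual massive background $g=f$, all lie outside the regular set.

The results have definite limits. For a general metric, existence is only local. The neighbourhood in part (iii) is defined by finitely many derivatives, so it does not cover perturbations of fixed amplitude and arbitrarily short wavelength, and nothing is claimed about the quantum theory. The gauge symmetry has been constructed in infinitesimal form. For the exactly spherical vacua, I have shown agreement with GR to all orders, but not for finite perturbations.

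\begin{thebibliography}{99}

\bibitem{vDVZ} H. van Dam and M. Veltman, Nucl. Phys. B {\bf 22} (1970) 397; V. I. Zakharov, JETP Lett. {\bf 12} (1970) 312.

\bibitem{Vainshtein} A. I. Vainshtein, Phys. Lett. B {\bf 39} (1972) 393.

\bibitem{dRGT} C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. {\bf 106} (2011) 231101.

\bibitem{HR} S. F. Hassan and R. A. Rosen, Phys. Rev. Lett. {\bf 108} (2012) 041101.

\bibitem{Berezhiani} L. Berezhiani, G. Chkareuli, C. de Rham, G. Gabadadze and A. J. Tolley, {\it On black holes in massive gravity}, arXiv:1111.3613.

\bibitem{KA} H. Kodama and I. Arraut, {\it Stability of the Schwarzschild-de Sitter black hole in the dRGT massive gravity theory}, arXiv:1312.0370.

\bibitem{Arraut1} I. Arraut, {\it The dynamical origin of the graviton mass in the non-linear theory of massive gravity}, arXiv:1505.06215.

\bibitem{Arraut2} I. Arraut, {\it The graviton Higgs mechanism}, arXiv:1509.08338.

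\bibitem{KSYY} T. Kobayashi, M. Siino, M. Yamaguchi and D. Yoshida, {\it Perturbations of cosmological and black hole solutions in massive gravity and bi-gravity}, arXiv:1509.02096.

\bibitem{rotating} E. Babichev and A. Fabbri, Phys. Rev. D {\bf 90} (2014) 084019; E. Ay\'on-Beato, D. Higuita-Borja and J. A. M\'endez-Zavaleta, Phys. Rev. D {\bf 93} (2016) 024049; H. Garc\'ia-Compe\'an and C. Ramos, JHEP {\bf 06} (2025) 079.

\bibitem{Kocic} M. Kocic, M. H\"og\aa s, F. Torsello and E. M\"ortsell, {\it Algebraic properties of Einstein solutions in ghost-free bimetric theory}, arXiv:1706.00787.

\bibitem{DGM} A. De Felice, A. E. G\"umr\"uk\c{c}\"uo\u{g}lu and S. Mukohyama, Phys. Rev. Lett. {\bf 109} (2012) 171101.

\bibitem{FR} L. Fernandez-Sarmiento and R. A. Rosen, {\it No-gos for Kerr-Schild solutions in massive gravity and bigravity}, arXiv:2612.15666.

\bibitem{Gromov} M. Gromov, {\it Partial Differential Relations} (Springer, Berlin) 1986; see also Math. USSR Sb. {\bf 17} (1972) 381.

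\bibitem{dRHR} C. de Rham, L. Heisenberg and R. H. Ribeiro, Class. Quantum Grav. {\bf 32} (2015) 035022.

\bibitem{GG} M. Golubitsky and V. Guillemin, {\it Stable Mappings and Their Singularities} (Springer, New York) 1973, Chapter II.

\bibitem{LS} J. Llosa and D. Soler, {\it On the degrees of freedom of a semi-Riemannian metric}, arXiv:gr-qc/0406111; J. Llosa and J. Carot, {\it Flat deformation theorem and symmetries in spacetime}, arXiv:0809.1030.

\end{thebibliography}

\end{document}
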